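\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\veps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cost}{\operatorname{cost}}

\title{\textbf{A $1+\sqrt{2}$ Threshold for Fault-Tolerant $k$-Center with Priorities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fault-tolerant priority $k$-center problem, the input is a finite metric space $(V,d)$, a radius $r_v>0$ for each point, and integers $\ell\le k$. The task is to choose $k$ distinct points $S\subseteq V$ that minimize $\max_v d_\ell(v,S)/r_v$, where $d_\ell(v,S)$ is the distance from $v$ to its $\ell$-th nearest center. For $\ell=1$, the best possible approximation factor is $2$. For larger $\ell$, a greedy algorithm gives factor $3$, and it was not known whether factor $2$ can be achieved.

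We show that it cannot. For every fixed $\ell\ge3$, the problem is $\mathsf{NP}$-hard to approximate within any factor smaller than $1+\sqrt2$. We match this bound with a $(1+\sqrt2)$-approximation algorithm for arbitrary radii when $\ell\le6$. We also match it for every $\ell$ when distinct radii differ by a factor of at least $\sqrt2$. More precisely, if they differ by a factor of at least $b\in[\sqrt2,2]$, then the threshold is exactly $1+2/b$. For the remaining case of arbitrary radii and $\ell\ge7$, we obtain factor $3-2^{-\ell-1}$. Thus, for every fixed $\ell\ge 3$, the threshold lies strictly between $2$ and $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the following clustering problem.

\begin{definition}[Fault-tolerant priority $k$-center]
The input is a metric space $(V,d)$ on $n$ points, a radius $r_v>0$ for every $v\in V$, and integers $1\le\ell\le k\le n$. The goal is to find a set of centers $S\subseteq V$, with $\ell\le|S|\le k$, that minimizes
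\[
\cost(S)=\max_{v\in V}\frac{d_\ell(v,S)}{r_v}.
\]
Here $d_\ell(v,S)$ is the distance from $v$ to its $\ell$-th nearest point of $S$.
\end{definition}

The problem combines two classical extensions of $k$-center. The first is \emph{priority}: a point with a small radius must be served from nearby. This is also called the weighted $k$-center problem, with weights $1/r_v$~\cite{Ple87,BCCN21}. The second is \emph{fault tolerance}: every point, including every center, must still be served after any $\ell-1$ centers fail. Khuller, Pless and Sussmann~\cite{KPS00} call this the all-neighbor $k$-center problem.

Priorities alone do not affect approximability. The factor $2$ is optimal for $k$-center~\cite{HN79,Gon85,HS85}, and Plesn\'ik~\cite{Ple87} obtained the same factor with arbitrary radii. For fault tolerance without priorities, Khuller \emph{et al.}~\cite{KPS00} obtained factor $2$ for $\ell\le3$ and factor $3$ for every $\ell$. The factor $3$ extends to arbitrary radii, as we recall in Section~\ref{sec:comparison}. To our knowledge, no better algorithm was known for the combined problem with $\ell\ge3$, and no lower bound above $2$ was known either. This leaves the following question.
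\begin{quote}
\emph{Does fault-tolerant priority $k$-center have a $2$-approximation algorithm? If not, is the factor $3$ optimal?}
\end{quote}
For every fixed $\ell\ge3$, we answer both parts negatively, assuming $\mathsf P\neq\mathsf{NP}$.

\begin{theorem}[Main Theorem]\label{thm:hard}
For every fixed $\ell\ge3$ and $\veps>0$, fault-tolerant priority $k$-center is $\mathsf{NP}$-hard to approximate within a factor of $1+\sqrt2-\veps$.
\end{theorem}

In particular, at $\ell=3$ each of the two extensions has a $2$-approximation, while their combination does not. The constant in Theorem~\ref{thm:hard} is exact when two to five failures must be tolerated.

\begin{theorem}[Small $\ell$]\label{thm:small}
For $\ell\le6$ and arbitrary radii, there is a polynomial-time $(1+\sqrt2)$-approximation algorithm.
\end{theorem}

The constant is also exact for all larger $\ell$ when the priorities come in separated levels. The number of levels is not restricted.

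\begin{definition}[$b$-separated radii]
The radii are $b$-separated if $r_u<r_v$ implies $b\,r_u\le r_v$.
\end{definition}

\begin{theorem}[Separated radii]\label{thm:sep}
Let $\sqrt2\le b\le2$. For $b$-separated radii there is a polynomial-time $(1+2/b)$-approximation algorithm, even when $\ell$ is part of the input. For every fixed $\ell\ge3$, achieving any smaller constant factor on such instances is $\mathsf{NP}$-hard.
\end{theorem}

At $b=2$ the theorem gives factor $2$, for example when all radii are equal or are powers of two. For arbitrary radii and $\ell\ge7$ we do not determine the threshold, but we show that it is below $3$.

\begin{theorem}[General case]\label{thm:general}
For arbitrary radii and every $\ell$, there is a $(3-2^{-\ell-1})$-approximation algorithm whose running time is polynomial in the input size.
\end{theorem}

All three algorithms are deterministic, and all round the natural linear program.

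\subsection{Related Work}

Fault tolerance for $k$-center was introduced by Krumke~\cite{Kru95}, in a version where the centers themselves need not be served. Without priorities, that version has optimal $2$-approximation algorithms, due to Chaudhuri, Garg and Ravi~\cite{CGR98} and to Khuller \emph{et al.}~\cite{KPS00}. Kumar and Raichel~\cite{KR13} gave simple constant-factor algorithms for the all-neighbor version. Inamdar and Varadarajan~\cite{IV19} added outliers. Chakrabarty, Cote and Sarkar~\cite{CCS24} then obtained factor $3$ with outliers, even in the supplier setting, where centers must come from a given set of facilities.

Priorities have received renewed attention because they capture the individual fairness notion of Jung, Kannan and Lutz~\cite{JKL20}. Bajpai \emph{et al.}~\cite{BCCN21} studied priorities together with outliers, including the case where the radii are powers of a fixed base.

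Hardness above $2$ is known for variants that restrict where centers may be placed. Examples are $k$-center with forbidden centers and fair $k$-center; see Thejaswi~\cite{The26}. Our problem has no such restriction, since any point may become a center.

\subsection{Comparison with \cite{KPS00} and Technical Contribution}\label{sec:comparison}

Suppose the optimal cost is $1$, and let $B(v)$ be the ball of radius $r_v$ around $v$. The factor $3$ follows by running the greedy algorithm of~\cite{KPS00} in the order of~\cite{Ple87}. Scan the points by nondecreasing radius, select a maximal family of disjoint balls, and open $\ell$ centers in each selected ball. Each of these balls contains $\ell$ optimal centers, so at most $k$ centers are opened. Every ball $B(w)$ meets a selected ball $B(v)$ with $r_v\le r_w$. Hence $w$ has $\ell$ centers within distance $r_w+2r_v\le3r_w$.

The constant $1+\sqrt2$ comes from two ways of doing better. Fix a target factor $\rho$, and consider two intersecting balls with $r_w=t\,r_v$, where $t\ge 1$.
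\begin{itemize}
\item If $1+t\le\rho$, then a center placed at either $v$ or $w$ is useful to both.
\item If $1+2/t\le\rho$, then every center in $B(v)$ is useful to $w$.
\end{itemize}
These two ranges cover all $t$ exactly when $\rho\ge1+\sqrt2$. Our reduction uses a ratio $t$ that lies in neither range. Points of small radius force the centers into prescribed blocks, and points of larger radius test which centers were chosen in each block.

The algorithms face the opposite difficulty. A point can hold only one center, so a point that is already a center may need further centers nearby. Choosing these for many points at once is a set multicover problem. However, such a point has fewer than $\ell$ centers close to it, so it competes with few other points of its kind. Our rounding lemma (Lemma~\ref{lem:round}) charges the rounding error caused by each competitor to the center placed at that competitor.

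This rounding can move fractional mass over long distances, which would harm points of larger radius. We therefore show that a solution which cannot be shrunk by rounding a part of it again satisfies Hall's condition. Its centers can then be paid for by nearby mass (Lemma~\ref{lem:level}).

\section{Useful Facts and Lemmas}\label{sec:facts}

The case $\ell=1$ is covered by~\cite{Ple87}, so we assume $\ell\ge2$. Write
\[
B(v,R)=\{u\in V:d(u,v)\le R\},\qquad B(v)=B(v,r_v),\qquad B(A)=\bigcup_{v\in A}B(v).
\]
For $x\in\mathbb R^V$ and $Z\subseteq V$, we call $x(Z)=\sum_{z\in Z}x_z$ the \emph{mass} of $Z$. Consider the linear program
\begin{equation}\label{eq:lp}
x(V)\le k,\qquad x(B(v))\ge\ell\quad\text{and}\quad 0\le x_v\le1\quad\text{for all }v\in V. \tag{LP}
\end{equation}

The optimal cost is one of the positive numbers $d(u,v)/r_v$. If all radii are multiplied by the optimal cost, then~\eqref{eq:lp} becomes feasible. We multiply the radii by the smallest of these candidate numbers that makes~\eqref{eq:lp} feasible. To obtain a $\rho$-approximation, it now suffices to round a solution of~\eqref{eq:lp} to at most $k$ centers of cost at most $\rho$.

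We use the following terms for a given factor $\rho$ and a current set $S$ of centers.
\begin{itemize}
\item Points $u$ and $v$ \emph{touch} if $B(u)\cap B(v)\ne\emptyset$. In that case $d(u,v)\le r_u+r_v$. Every point touches itself.
\item A point $v$ \emph{sees} $u$ if $d(u,v)\le\rho\,r_v$.
\item The \emph{deficit} of $v$ is $\delta(v)=\ell-|S\cap B(v,\rho r_v)|$. We call $v$ \emph{satisfied} if $\delta(v)\le0$.
\end{itemize}
Our algorithms never remove a point from $S$, so a satisfied point stays satisfied. The triangle inequality gives the following fact.

\begin{fact}\label{fact:inherit}
If $s$ is satisfied, $u\in B(s)$, and $(1+\rho)r_s\le\rho\,r_u$, then $u$ is satisfied.
\end{fact}

Next is the rounding lemma. Its proof uses the null-space step of Beck and Fiala~\cite{BF81}. What matters for us is that the integral solution is smaller than the fractional one by a full unit per constraint.

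\begin{lemma}[Rounding lemma]\label{lem:round}
Let $A\subseteq V$ and $x\in[0,1]^V$. For $v\in A$, let $m_v$ be the number of points of $A$ that touch $v$, and let $e_v\ge0$ be an integer with $x(B(v))\ge e_v+m_v$. In polynomial time we can find a set
\[
F\subseteq\supp(x)\cap\bigcup_{v\in A}\big(B(v)\setminus\{v\}\big)
\]
such that $|F\cap B(v)|\ge e_v$ for all $v\in A$, and $|F|+|A|\le x(B(A))$.
\end{lemma}

\begin{proof}
Start with $F=\emptyset$ and $W=A$, and let $y$ be the restriction of $x$ to $B(A)$. Let $W(v)$ denote the set of points of $W$ that touch $v$. We maintain $y\in[0,1]^V$, the identity
\begin{equation}\label{eq:budget}
y(V)+|F|+|A\setminus W|=x(B(A)),
\end{equation}
and, for every $v\in W$, the inequalities
\begin{equation}\label{eq:inv}
|F\cap B(v)|\le e_v,\qquad |F\cap B(v)|+y(B(v))\ge e_v+|W(v)|.
\end{equation}
These hold initially. While $W\ne\emptyset$, we apply one of the following two steps.

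\begin{itemize}
\item \underline{Case 1}: some $v\in W$ has $|F\cap B(v)|=e_v$.

By~\eqref{eq:inv}, $y(B(v))\ge|W(v)|\ge1$. Remove one unit of mass from $B(v)$, and delete $v$ from $W$. Another point $w\in W$ loses mass from its ball only if it touches $v$. It then loses at most one unit, while $|W(w)|$ falls by one. So~\eqref{eq:budget} and~\eqref{eq:inv} are preserved.

\item \underline{Case 2}: every $v\in W$ has $|F\cap B(v)|<e_v$.

Choose any $v\in W$, and put $m=|W(v)|$ and $Z=B(v)\setminus\{v\}$. By~\eqref{eq:inv}, $y(B(v))\ge m+1$, and hence $y(Z)\ge m$.

Suppose that no point of $Z$ has $y$-value $1$. Then more than $m$ points of $Z$ have values in $(0,1)$. Therefore some nonzero vector $g$, supported on these points, satisfies the $m$ equations $g(B(w))=0$ for $w\in W(v)$. The equation for $w=v$ gives $g(V)=0$. The balls of the points in $W\setminus W(v)$ do not meet $Z$. So moving $y$ along $g$ preserves~\eqref{eq:budget} and~\eqref{eq:inv}. We move until a fractional coordinate reaches $0$ or $1$.

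After at most $n$ such moves, some $u\in Z$ has $y_u=1$. Add $u$ to $F$ and set $y_u=0$. This again preserves~\eqref{eq:budget} and~\eqref{eq:inv}.
\end{itemize}

A coordinate that is zero stays zero. Hence no point is added to $F$ twice, $F\subseteq\supp(x)$, and there are at most $2n$ steps. We can take $g$ to be integral with entries at most $n!$ in absolute value. Each move then multiplies the common denominator of $y$ by at most $n!$, so all numbers have polynomial size. At the end $W=\emptyset$, and the lemma follows from~\eqref{eq:budget} and the condition of Case~1.
\end{proof}

Finally, we formalize how centers are paid for with nearby mass. This is a form of the transfers used by An \emph{et al.}~\cite{ABC15} for capacitated $k$-center. Let $x\in[0,1]^V$ and $D\subseteq V$, and suppose that each $c\in D$ has a set $\Gamma(c)\subseteq V$ containing $c$. A \emph{payment} for $D$ from $x$ consists of numbers $p(c,z)\ge0$ with
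\[
p(c,z)=0\ \text{ for }z\notin\Gamma(c),\qquad \sum_{z}p(c,z)=1\ \text{ for }c\in D,\qquad \sum_{c}p(c,z)\le x_z\ \text{ for }z\in V.
\]
The mass \emph{left} at $z$ is $x_z-\sum_c p(c,z)$.

\begin{lemma}\label{lem:pay}
In polynomial time we can find one of the following:
\begin{enumerate}
\item a payment that leaves no mass on $D$; or
\item a set $D_0\subseteq D$ with $|D_0|>x\big(\bigcup_{c\in D_0}\Gamma(c)\big)$, in which case no payment exists.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximum flow computation gives either a payment or a set $D_0$ as above. If a payment exists, use minimum-cost flow to find one that maximizes $\sum_c p(c,c)$. Suppose that mass is left at some $c\in D$. Then $p(c,c)<x_c\le1$, so $p(c,z)>0$ for some $z\ne c$. Shifting a small amount from $p(c,z)$ to $p(c,c)$ contradicts maximality.
\end{proof}

By integrality of flows, these payments introduce no new denominators.

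\section{Inapproximability of Fault-Tolerant Priority $k$-Center}\label{sec:hard}

We reduce from \textsf{Label Cover}. An instance consists of a bipartite graph $(X\cup Y,E)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling $\sigma:X\cup Y\to\Sigma$ satisfies the edge $e=(u,v)$, with $u\in X$ and $v\in Y$, if $\pi_e(\sigma(u))=\sigma(v)$. The PCP theorem and the parallel repetition theorem give the following.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\gamma>0$ there is a finite alphabet $\Sigma$ for which it is $\mathsf{NP}$-hard to distinguish \textsf{Label Cover} instances in which some labeling satisfies all edges from those in which every labeling satisfies less than a $\gamma$ fraction of the edges.
\end{theorem}

From this we derive a gap for our problem.

\begin{theorem}\label{thm:gap}
Fix $\ell\ge3$ and a rational $b$ with $\sqrt2<b\le2$. For instances with radii in $\{1,b,b^2\}$, it is $\mathsf{NP}$-hard to distinguish between the following cases:
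\begin{enumerate}
\item some solution has cost at most $1$;
\item every solution has cost at least $1+2/b$.
\end{enumerate}
\end{theorem}

Taking $b$ close to $\sqrt2$ gives Theorem~\ref{thm:hard}. The radii $1,b,b^2$ are $b'$-separated for every $b'\le b$, so the hardness part of Theorem~\ref{thm:sep} also follows.

\begin{quote}
\textit{Construction.} Take an instance from Theorem~\ref{thm:lc} with $\gamma=1/\ell^2$. We build a weighted graph with three kinds of points.
\begin{itemize}
\item For each $u\in X\cup Y$ there is a \emph{vertex point} $p_u$, of radius $1$.
\item For each $u\in X\cup Y$, $a\in\Sigma$ and $i\in\{1,\dots,\ell\}$ there is a \emph{label point} $(u,a,i)$, of radius $b^2$. It is joined to $p_u$ by an edge of length $1$.
\item For each $e=(u,v)\in E$ and $T\subseteq\Sigma$ there is a \emph{test point} $q_{e,T}$, of radius $b$. It is joined by edges of length $b$ to all $(u,a,i)$ with $\pi_e(a)\in T$, and to all $(v,a,i)$ with $a\notin T$.
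\end{itemize}
The metric is the shortest-path distance, truncated at $10$. We set $k=\ell\,|X\cup Y|$.
\end{quote}

The construction has polynomial size because $\Sigma$ is fixed. The tests use complementary subsets of labels, as in the set cover reduction of Lund and Yannakakis~\cite{LY94}. The \emph{block} of $u$ consists of $p_u$ and all points $(u,a,i)$.

\subsection{Completeness}

Suppose that $\sigma$ satisfies all edges. Let $S$ consist of the $k$ points $(u,\sigma(u),i)$. The point $p_u$ has $\ell$ centers at distance $1$. Every label point in its block has the same $\ell$ centers within distance $2\le b^2$.

Consider a test point $q_{e,T}$ with $e=(u,v)$. If $\sigma(v)\notin T$, then it is joined to the $\ell$ centers in the block of $v$. Otherwise $\pi_e(\sigma(u))=\sigma(v)\in T$, and it is joined to the $\ell$ centers in the block of $u$. Thus $\cost(S)\le1$.

\subsection{Soundness}

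Suppose that $|S|\le k$ and $\cost(S)<1+2/b$. Every point outside the block of $u$ is at distance at least $1+b$ from $p_u$. Since $1+2/b\le1+b$, each block contains at least $\ell$ centers. By the choice of $k$, each block contains exactly $\ell$ centers, and no test point is a center. Define
\[
L(u)=\{a\in\Sigma:(u,a,i)\in S\text{ for some }i\}.
\]
A block has only one vertex point, so $1\le|L(u)|\le\ell$.

We claim that $\pi_e(L(u))\cap L(v)\ne\emptyset$ for every edge $e=(u,v)$. Suppose not, and consider $q=q_{e,T}$ with $T=L(v)$. None of the label points joined to $q$ is a center. A path from $q$ to any other label point has at least three edges, the first of length $b$, so its length is at least $b+2$. The same bound holds for a path to a vertex point other than $p_u$ and $p_v$. Hence at most two centers are at distance less than $b+2$ from $q$. As $\ell\ge3$, we get
\[
\frac{d_\ell(q,S)}{r_q}\ge\frac{b+2}{b},
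\]
which contradicts the bound on $\cost(S)$.

Now choose each $\sigma(u)$ independently and uniformly from $L(u)$. By the claim, every edge is satisfied with probability at least $1/\ell^2$. So some labeling satisfies at least a $\gamma$ fraction of the edges. This proves Theorem~\ref{thm:gap}.

\section{A Matching Algorithm for $\ell\le6$}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. Let $\rho=1+\sqrt2$, and note that $(1+\rho)/\rho=\sqrt2$.

The algorithm maintains a vector $x$, a set $S$ of centers, and a subset $H\subseteq S$ of \emph{debtors}. Debtors are centers that have not yet been paid for. Initially $x$ solves~\eqref{eq:lp} and $S=H=\emptyset$. Let $H(v)$ be the set of debtors that touch $v$. A point is \emph{active} if it is unsatisfied or is a debtor. Let $\tau$ be the smallest radius of an unsatisfied point, or $\infty$ if there is none. The value $\tau$ never decreases.

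\begin{mdframed}
{\tt Procedure 1.} While some point is active, apply the first possible rule.
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item If a debtor $h$ is satisfied, remove one unit of mass from $B(h)$, starting with all of $x_h$. Delete $h$ from $H$.
\item If an unsatisfied point $v\notin S$ has $r_v\le\sqrt2\,\tau$, add $v$ to $S$ and to $H$.
\item Take an unsatisfied point $s$ with $r_s=\tau$. Find $z$ and $\mu$ as in Lemma~\ref{lem:chain}. Add $z$ to $S$, and replace $x$ by $x-\mu$.
\end{enumerate}
\end{mdframed}

We will show that the following invariants hold. They are clearly true at the start.
\begin{enumerate}[label=(I\arabic*)]
\item $x\in[0,1]^V$, $x$ vanishes on $S\setminus H$, and $|S\setminus H|+x(V)\le k$.
\item Every active point $v$ has $\delta(v)\ge0$ and $x(B(v))\ge\delta(v)+|H(v)|$.
\item Every debtor has radius at most $\sqrt2\,\tau$.
\item Every unsatisfied point of $S\setminus H$ has radius greater than $\sqrt2\,\tau$.
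\end{enumerate}

The next lemma is the only place where we use $\ell\le6$.

\begin{lemma}\label{lem:chain}
Suppose that the invariants hold and that rule (3) is reached. In polynomial time we can find a point $z\in B(s)\setminus S$ and a vector $0\le\mu\le x$, supported on $B(s)$, such that $\mu(V)=1$, $\mu_z=x_z$, and every active point $w$ with $\mu(B(w))>0$ sees $z$.
\end{lemma}

\begin{proof}
Since rule (1) does not apply, every active point is unsatisfied, and so has radius at least $\tau=r_s$. Since rule (2) does not apply, (I4) shows that every active point of radius at most $\sqrt2\,\tau$ is a debtor. In particular $s\in H$.

Let $m=|H(s)|$. By (I3), $s$ sees every point of $H(s)$. As $s$ is unsatisfied, $m\le\ell-1\le5$. By (I2), $x(B(s))\ge m+1$.

Call an active point \emph{critical} if it touches $s$ but does not see all of $B(s)$. An active point $w$ that touches $s$ is not critical in any of the following cases:
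\begin{itemize}[itemsep=1pt]
\item $r_w\ge\sqrt2\,\tau$, because $B(s)$ is then within distance $r_w+2\tau\le\rho\,r_w$ of $w$;
\item $w\in B(s)$, because $B(s)$ is then within distance $2\tau\le2r_w$ of $w$;
\item $s\in B(w)$, because $B(s)$ is then within distance $r_w+\tau\le2r_w$ of $w$.
\end{itemize}
So the critical points lie in $H(s)\setminus B(s)$, and none of their balls contains $s$. Let $q$ be their number, and let $j=|H\cap B(s)|\ge1$. Since $H\cap B(s)\subseteq H(s)$, we have $q\le m-j\le4$.

Let $Z=\{u\in B(s)\setminus S:x_u>0\}$. By (I1), the centers of $B(s)$ other than $s$ carry mass at most $j-1$. Therefore
\[
x(Z)+x_s\ge(m+1)-(j-1)\ge q+2.
\]

The \emph{type} of $u\in Z$ is the set of critical points whose balls contain $u$. The subsets of a $q$-element set can be partitioned into $\binom{q}{\lfloor q/2\rfloor}$ chains under inclusion~\cite{BTK51}. For $q=0,1,2,3,4$ this number is $1,1,2,3,6$, which is at most $q+2$. Partition $Z$ according to the chain that contains the type, and let $Z'$ be a part of largest mass. Then
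\[
x(Z')\ge\frac{q+2-x_s}{q+2},
\]
so $x(Z')>0$ and $x(Z')+x_s\ge1$.

Choose $z\in Z'$ of largest type. Form $\mu$ by taking all of $x_z$, and then more mass from $Z'\cup\{s\}$ until the total is $1$. Suppose that $w$ is active and $\mu(B(w))>0$. Then $w$ touches $s$. If $w$ is not critical, it sees $z$. If $w$ is critical, then $s\notin B(w)$, so $w$ belongs to the type of some point of $Z'$. It therefore belongs to the type of $z$, which means $z\in B(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We first check (I1) and (I2) for each rule. No rule creates a new active point.

For rule (1), (I2) gives $x(B(h))\ge|H(h)|\ge1$, so the unit can be removed. It includes all of $x_h$, so (I1) is preserved. Another active point $w$ loses mass only if it touches $h$. It then loses at most one unit, and $|H(w)|$ falls by one.

When rule (2) or (3) is applied, every active point has deficit at least $1$. Only one center is added, so these deficits stay nonnegative.

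Rule (2) changes neither $x$ nor $S\setminus H$. If an active point $w$ touches the new debtor $v$, then $d(w,v)\le r_w+\sqrt2\,\tau\le\rho\,r_w$. So the increase in $|H(w)|$ is offset by a decrease in $\delta(w)$.

Rule (3) adds one point $z$ to $S\setminus H$ and removes one unit of mass, including all of $x_z$. By Lemma~\ref{lem:chain}, every active point that loses mass has its deficit reduced by one.

Invariant (I3) holds because $\tau$ never decreases. For (I4), an unsatisfied point $z$ can enter $S\setminus H$ only by rule (3). At that time $r_z>\sqrt2\,r_s$, since rule (2) did not apply. As long as $s$ is unsatisfied we have $\tau=r_s$, so $z$ obeys (I4). Once $s$ is satisfied, so is $z$, by Fact~\ref{fact:inherit}.

Each point enters $S$ at most once and leaves $H$ at most once, so the procedure stops after at most $2n$ steps. Then every point is satisfied and $H=\emptyset$. By (I1), $|S|\le k$.
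\end{proof}

\section{Algorithms for Arbitrary $\ell$}\label{sec:large}

For large $\ell$ there are too many chains for the argument of Lemma~\ref{lem:chain}. The two algorithms of this section use the rounding lemma instead.

\subsection{Arbitrary $\ell$: Separated Radii}\label{sec:sep}

We prove the algorithmic part of Theorem~\ref{thm:sep}. Let $\rho=1+2/b$. Since $\sqrt2\le b\le2$, we have
\begin{equation}\label{eq:rho}
\rho\ge2\qquad\text{and}\qquad 1+\rho\le\rho\,b.
\end{equation}
Start with $S=\emptyset$ and a solution $x$ of~\eqref{eq:lp}, and process the distinct radii in increasing order. The following invariants hold just before the radius $r$ is processed.
\begin{enumerate}[label=(J\arabic*)]
\item $x\in[0,1]^V$, $x$ vanishes on $S$, and $|S|+x(V)\le k$.
\item All points of radius less than $r$, and all points of $S$, are satisfied.
\item Every point $v$ with $r_v\ge r$ has $x(B(v))\ge\delta(v)$.
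\end{enumerate}

The next lemma processes one radius. Its second property protects the points of larger radius.

\begin{lemma}\label{lem:level}
Let $U$ be the set of unsatisfied points of radius $r$. In polynomial time we can find a set $D\subseteq B(U)\setminus S$ such that:
\begin{enumerate}
\item $|D\cap B(v,2r)|\ge\delta(v)$ for every $v\in U$;
\item $D$ has a payment from $x$ with $\Gamma(c)=B(c,2r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$, and hence the deficits, stay fixed during this proof. By (J2), $U\cap S=\emptyset$. We construct $D$ in four steps.

\medskip\noindent\underline{Step 1}: \emph{Centers at points of $U$.}
Start with $H=\emptyset$ and scan $U$ by nonincreasing deficit. Add $v$ to $H$ if $|H\cap B(v,2r)|<\delta(v)$ at that moment. Greedy choices of this kind are also used in~\cite{CGR98,KPS00}. For every $z\in V$ we have
\begin{equation}\label{eq:pack}
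\sum_{h\in H:\ z\in B(h)}\frac1{\delta(h)}\le1.
\end{equation}
To see this, let $v$ be the last point in the sum to be added to $H$. All the other points in the sum are within distance $2r$ of $v$, so there are at most $\delta(v)$ terms. Each term is at most $1/\delta(v)$.

\medskip\noindent\underline{Step 2}: \emph{Anchors.}
For $v\in U$, let $e_v=\delta(v)-|H\cap B(v,2r)|$. If $e_v>0$, then $v\in H$. Scan the points with $e_v>0$ by nonincreasing $e_v$, and greedily select a set $A$ of \emph{anchors} at pairwise distances greater than $r$. Every $w$ with $e_w>0$ has an anchor $v$ with $d(v,w)\le r$ and $e_v\ge e_w$. For this anchor, $B(v)\subseteq B(w,2r)$. So property~1 holds for $D=H\cup F$ whenever $F\cap H=\emptyset$ and
\begin{equation}\label{eq:cover}
|F\cap B(v)|\ge e_v\qquad\text{for all }v\in A.
\end{equation}

\medskip\noindent\underline{Step 3}: \emph{Paying for $H\setminus A$.}
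For $h\in H\setminus A$ and $z\in B(h)$, put $p(h,z)=x_z/x(B(h))$. By (J3) and~\eqref{eq:pack}, this is a payment with $\Gamma(h)=B(h)$. By Lemma~\ref{lem:pay}, we can replace it by one that leaves no mass on $H\setminus A$. Let $x'$ be the mass that is left. Only centers within distance $2r$ of an anchor $v$ draw mass from $B(v)$. Hence
\[
x'(B(v))\ge\delta(v)-|(H\setminus A)\cap B(v,2r)|=e_v+|A\cap B(v,2r)|.
\]
Consequently Lemma~\ref{lem:round} applies to $x'$ and to \emph{every} subset $A'\subseteq A$.

Let $Z=(\supp(x')\cap B(A))\setminus A$. This set is disjoint from $S\cup H$. The ball of an anchor contains no other anchor, so every set returned by these applications of Lemma~\ref{lem:round} lies in $Z$.

\medskip\noindent\underline{Step 4}: \emph{Rounding and repair.}
Apply Lemma~\ref{lem:round} to $A$. This gives a set $F\subseteq Z$ that satisfies~\eqref{eq:cover}. Define
\[
\Gamma(v)=B(v)\quad(v\in A),\qquad\qquad \Gamma(f)=\bigcup_{v\in A:\ f\in B(v)}B(v)\quad(f\in Z).
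\]
Use Lemma~\ref{lem:pay} to look for a payment for $A\cup F$ from $x'$. If there is none, we obtain sets $A_0\subseteq A$ and $F_0\subseteq F$ with
\[
|A_0|+|F_0|>x'(B(A')),\qquad\text{where}\quad A'=A_0\cup\{v\in A:B(v)\cap F_0\ne\emptyset\}.
\]
Apply Lemma~\ref{lem:round} to $A'$. It returns a set $F'\subseteq Z$ that satisfies~\eqref{eq:cover} for the anchors in $A'$, and
\[
|F'|\le x'(B(A'))-|A'|<|A_0|+|F_0|-|A'|\le|F_0|.
\]
The balls of the anchors outside $A'$ contain no point of $F_0$. Therefore $(F\setminus F_0)\cup F'$ satisfies~\eqref{eq:cover}, and it is smaller than $F$. We replace $F$ by this set and repeat. After at most $n$ repetitions, $A\cup F$ has a payment from $x'$.

Let $D=H\cup F$, and combine the payments of Steps 3 and 4. Each point of $H$ draws mass from within distance $r$, and each point of $F$ from within distance $2r$. This gives property~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
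The hardness part was proved in Section~\ref{sec:hard}. For the algorithm, we process the radius $r$ by adding the set $D$ of Lemma~\ref{lem:level} to $S$. By Lemma~\ref{lem:pay}, we can choose the payment with $\Gamma(c)=B(c,2r)$ so that it leaves no mass on $D$. We replace $x$ by the mass that is left. This preserves (J1).

Since $\rho\ge2$, every point of radius at most $r$ is now satisfied. Consider $c\in D$ with $r_c>r$. Then $r_c\ge br$, and $c\in B(v)$ for some $v\in U$. By~\eqref{eq:rho} and Fact~\ref{fact:inherit}, $c$ is satisfied. This gives (J2).

For (J3), consider a point $w$ with $r_w\ge br$. A center that draws mass from $B(w)$ is within distance $r_w+2r\le\rho\,r_w$ of $w$, and it draws at most one unit. So $\delta(w)$ falls by at least as much as $x(B(w))$.

After the last radius is processed, every point is satisfied and $|S|\le k$.
\end{proof}

\subsection{Arbitrary $\ell$: Arbitrary Radii}\label{sec:general}

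We now prove Theorem~\ref{thm:general}. Let $\eta=2^{-\ell-1}$ and $\rho=3-\eta$. Define
\[
t_0=1,\qquad t_{i+1}=\frac{2+t_i}{2-\eta}.
\]

\begin{lemma}\label{lem:seq}
We have $t_0\le t_1\le\dots\le t_{\ell-1}\le\rho-1$.
\end{lemma}

\begin{proof}
The sequence increases because $t_1>t_0$ and the recurrence is monotone. We claim that $t_i\le2-2^{-i}+2\eta$ for $i\le\ell-1$. This holds for $i=0$. The inductive step follows from the identity
\[
(2-\eta)\big(2-2^{-i-1}+2\eta\big)=\big(4-2^{-i}+2\eta\big)+\eta\big(2^{-i-1}-2\eta\big),
\]
whose last term is nonnegative for $i\le\ell-1$. Thus $t_{\ell-1}\le2-2\eta\le\rho-1$.
\end{proof}

As in Section~\ref{sec:small}, we start with a solution $x$ of~\eqref{eq:lp}, and we maintain centers $S$ and debtors $H\subseteq S$, both initially empty. Let $T(v)$ be the set of centers that touch $v$. For a center $h$, let $j(h)$ be the number of centers in $T(h)$ that were opened after $h$.

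\begin{mdframed}
{\tt Procedure 2.} Scan the points $w$ by nondecreasing radius, and apply the first possible rule.
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item If $|T(w)|\ge\ell$, skip $w$.
\item If some debtor $h\in T(w)$ has $r_w>t_{j(h)+1}\,r_h$, skip $w$.
\item Add $w$ to $S$ and to $H$. Then, for each debtor $h$ with $|T(h)|=\ell$ in turn, remove one unit of mass from $B(h)$, starting with all of $x_h$, and delete $h$ from $H$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A center removes mass from $B(v)$ only if it touches $v$. So, throughout the scan,
\begin{equation}\label{eq:scan}
x(B(v))\ge\ell-|T(v)\setminus H|\qquad\text{for all }v\in V.
\end{equation}
A debtor $h$ with $|T(h)|=\ell$ lies in $T(h)\cap H$, so $x(B(h))\ge1$ and rule (3) can be carried out. Moreover, $x$ vanishes on $S\setminus H$, and $|S\setminus H|+x(V)\le k$.

Between steps, every debtor $h$ has $|T(h)|\le\ell-1$. Hence $j(h)\le\ell-1$ for as long as $h$ is a debtor. By rule (2), the scan order and Lemma~\ref{lem:seq}, during that time
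\begin{equation}\label{eq:reach}
r_g\le t_{j(h)}\,r_h\le(\rho-1)r_h\qquad\text{for all }g\in T(h).
\end{equation}
So a debtor is satisfied when it leaves $H$. A point $w$ skipped by rule (1) has $\ell$ centers within distance $2r_w$, so it is satisfied too.

From now on, $S$, $H$, $T$, $j$ and $x$ denote their values at the end of the scan. For $h\in H$, put $e_h=\ell-|T(h)|$. By~\eqref{eq:scan}, $x(B(h))\ge e_h+|T(h)\cap H|$. Applying Lemma~\ref{lem:round} with $A=H$ gives a set $F\subseteq\supp(x)$ with $|F\cap B(h)|\ge e_h$ for $h\in H$, and
\[
|S|+|F|\le|S\setminus H|+x(V)\le k.
\]
Note that $F\cap S\subseteq H$. We open every point of $F\setminus H$. Then, for each $f\in F\cap H$ in turn, we open as its substitute a point of $B(f)$ that is not yet a center, if there is one. In total, at most $k$ centers are open.

We claim that every $h\in H$ now has $\ell$ centers within distance $(1+t_{j(h)})r_h$. By~\eqref{eq:reach}, the points of $T(h)$ are within this distance. So is the whole ball $B(f)$ of any $f\in H\cap B(h)$, because such an $f$ lies in $T(h)$. If every point of $F\cap H\cap B(h)$ received a substitute, then $F\cap B(h)$ yields at least $e_h$ distinct new centers, and the claim follows. Otherwise, for some such $f$, all points of $B(f)$ are centers. The claim then follows from $|B(f)|\ge\ell$, which is implied by~\eqref{eq:lp}. In particular, every debtor is satisfied.

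Finally, suppose that $w$ was skipped by rule (2) because of a debtor $h$. Every later point that touches $h$ has radius at least $r_w$, so it was skipped as well. Hence $h$ remained a debtor, and $j=j(h)$ did not change. By the claim, $w$ has $\ell$ centers within distance
\[
(r_w+r_h)+(1+t_j)\,r_h=r_w+(2-\eta)\,t_{j+1}\,r_h\le(3-\eta)\,r_w.
\]
Thus every point is satisfied.
\end{proof}

\section{Conclusion}

For every fixed $\ell\ge3$, the approximation threshold of fault-tolerant priority $k$-center is at least $1+\sqrt2$ and is strictly less than $3$, assuming $\mathsf P\ne\mathsf{NP}$. It equals $1+\sqrt2$ for $3\le\ell\le6$. On $b$-separated radii with $\sqrt2\le b\le2$, it equals $1+2/b$ for all $\ell\ge3$.

The exact threshold for $\ell\ge7$ with arbitrary radii remains open. We do not know whether it stays bounded away from $3$ as $\ell$ grows. The obstacle to our approach is a long sequence of touching balls with slowly increasing radii, which cannot be divided into separated levels. The case $\ell=2$ is also open: Theorem~\ref{thm:small} applies to it, but our reduction does not.

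\end{document}
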